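\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pd}{\check{\mathbb{P}}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
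\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{Which Hitchin systems are limits of compact Lagrangian fibrations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the Donagi--Ein--Lazarsfeld degeneration. Let $C$ be a curve of genus $g\geq 3$, and consider degenerations of Lagrangian fibrations over projective space, with possibly singular total spaces, to a Hitchin system of $C$. We show that the $\SL(r)$ system is such a limit only if $r=2$ and $g\leq 10$, which is exactly the range of the known examples. For fibrations over projective space, this answers a question of Felisetti and Mauri. In coprime degree, the $\GL(r)$ system is a limit only if $C$ is a limit of curves on K3 surfaces.
\end{abstract}

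\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. When $C$ lies on a K3 surface, Donagi--Ein--Lazarsfeld \cite{DEL} used the deformation to the normal cone to degenerate a Beauville--Mukai system to the $\GL(r)$ Hitchin system of $C$. The analogue for abelian surfaces led de Cataldo--Maulik--Shen to the P=W theorem in genus $2$ \cite{dCMS}. In that genus it also degenerates a generalized Kummer variety to the $\SL(r)$ Hitchin system \cite{dCMS2}. For a curve of any genus on an abelian surface, Zhao \cite{Zhao} identified the limit of the Kummer variety as a subsystem of codimension $4$ in the $\GL(r)$ system.

Felisetti and Mauri \cite[Appendix]{FM} asked whether compact symplectic varieties can degenerate to the $\SL(r)$ system when $g>2$; see also \cite[Remark 4.2]{Zhao}. We settle this for Lagrangian fibrations over projective space, by showing that every such degeneration is governed by a K3 or abelian surface.

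Fix a rank $r\geq 2$ and a degree $d$. For an abelian subvariety $J\subset \Pic^0(C)$ of dimension $h$, let $\cM_J$ be the moduli space of semistable Higgs bundles whose determinant lies in a fixed translate of $J$, and whose trace, viewed as a $1$-form on $\Pic^0(C)$, vanishes on the complementary abelian subvariety. The $\SL(r)$ system has $h=0$, the $\GL(r)$ system has $h=g$, and Zhao's subsystem has $h=g-2$.

A \emph{Lagrangian fibration over $\PP^n$} is a surjective morphism $X\to\PP^n$ with connected fibres and Lagrangian general fibre, where $X$ is a projective variety with symplectic singularities. We call $\cM_J$ a \emph{limit} of such fibrations if there are morphisms of complex spaces
$$
\cX\longrightarrow\cB\longrightarrow \mathbb{D}
$$
to a disc, and a relative symplectic form on the smooth locus of $\cX\to\mathbb{D}$, with the following properties. The first map is proper, the second is smooth, and the composite is flat. The fibre over $0$ is the Hitchin fibration of $\cM_J$, and every other fibre $X_t\to\cB_t$ is a Lagrangian fibration over $\PP^n$. When $\gcd(r,d)>1$ we also require $\cB$ to be an open subset of $\PP^n\times\mathbb{D}$, as it is in \cite{DEL,SS}.

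\begin{theorem}[Theorem \ref{thm4.1}]\label{thm1}
Let $g\geq3$. If the $\SL(r)$ Hitchin system of $C$ is a limit of Lagrangian fibrations over $\PP^n$, then
$$
r=2\quad\text{and}\quad g\leq 10,
$$
and $C$ is a limit of curves fixed pointwise by antisymplectic involutions of K3 surfaces.
\end{theorem}

The range is sharp: Sawon--Shen \cite{SS} construct degenerations with $r=2$ and $d=0$ for every $g\leq10$. The base of a Lagrangian fibration on a compact hyperk\"ahler manifold is always projective space \cite{Hwang,OA,Liu}, so we obtain:

\begin{coro}\label{coro1}
For $r\geq3$, $g\geq 3$ and $\gcd(r,d)=1$, no family of Lagrangian-fibred projective hyperk\"ahler manifolds degenerates to the $\SL(r)$ Hitchin system.
\end{coro}

The same argument gives a converse to the constructions of \cite{DEL} and \cite{Zhao}.

\begin{theorem}[Theorem \ref{thm4.1}]\label{thm2}
Let $g\geq3$, and assume $r\geq3$ or $J=\Pic^0(C)$. If $\cM_J$ is a limit of Lagrangian fibrations $X_t\to\PP^n$, then $h=g$ or $h=g-2$.

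For small $t\neq0$, the base $\PP^n$ is a complete linear system on a surface $S_t$, which is a K3 surface if $h=g$ and an abelian surface if $h=g-2$. The fibre of $X_t$ over a general curve $C'$ of this system is isogenous to the kernel of $\Pic^0(C')\to\operatorname{Alb}(S_t)$. If $\gcd(r,d)=1$, then $C$ is a limit of smooth curves $C_t\subset S_t$, and $C'$ is numerically equivalent to $rC_t$.
\end{theorem}

The Wahl map of a curve on a K3 surface is not surjective \cite{Wahl}, and this condition is closed. For a general curve of genus $10$ or at least $12$ the map is surjective \cite{CHM}. In the remaining genera a general curve lies on a K3 surface \cite{Muk}, and \cite{DEL} applies. Hence:

\begin{coro}
Let $\gcd(r,d)=1$. The $\GL(r)$ Hitchin system of a general curve of genus $g\geq3$ is a limit of Lagrangian fibrations over $\PP^n$ if and only if $g\leq9$ or $g=11$.
\end{coro}

Our proof studies the Mordell--Weil lattices of lines in $\PP^n$. We rescale $\PP^n$ near one point, so that a complete pencil of lines converges to a pencil of lines in the Hitchin base. Only a small disc in each line survives in the limit. Even so, the lattice is definite, and for $r\geq3$ a norm estimate shows that the rest of the line contributes no monodromy. This produces a cover of the Grassmannian of lines, from which we recover the surface.

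Sawon \cite{Saw} recovered K3 surfaces from fibrations by Jacobians. The local system of Mordell--Weil lattices and its evaluation maps were used by Fu--Wang--Zheng \cite{FWZ} to bound $b_2$ of hyperk\"ahler manifolds in dimension at least $20$; a related approach to their classification is reported in \cite{JS}. Those works concern smooth manifolds with sufficiently large $b_2$, whereas we assume nothing about $b_2$ and allow singularities. Lemmas \ref{lem3.1}, \ref{lem4.1}, \ref{lem4.2} and \ref{lem5.3} follow the method of \cite{FWZ}, and we prove them in the generality needed here. The new ingredients are the rescaling in Section \ref{sec2} and the computation of the monodromy and its branching from the Hitchin system.

We do not treat bases other than $\PP^n$. For $r=2$ and $3\leq g\leq10$ we do not decide whether $X_t$ can be smooth.

\subsection*{An example: plane sextics}
The following case of \cite{SS} shows why rank two is exceptional. Let $C\subset\PP^2$ be a smooth sextic, so $g=10$, and let $S$ be the K3 double plane branched along $C$. The preimage in $S$ of a general sextic is a double cover of it, and the Prym varieties of these covers form a Lagrangian fibration over $|C|=\PP^{27}$. Near $C$, the covering involution of $S$ degenerates to $-1$ on $T^*C$. The invariant spectral curves of rank two have trace zero, so the limit is the $\SL(2)$ system. In higher even rank, the same construction gives a symplectic group instead.

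\subsection*{Notation and convention}
From now on $g\geq3$. We put $K=K_C$ and
$$
\tilde g=r^2(g-1)+1,\qquad N=2\tilde g-2,\qquad n=\tilde g-g+h.
$$
For a Lagrangian fibration $\pi:X\to\PP^n$, the symplectic form is $\sigma$ and the abelian scheme of translations of the smooth fibres is $\cP$. We write $\VV$ for $R^1\pi_*\QQ$ on the smooth locus, identified with its dual by a polarization, and $\Delta$ for the union of the divisors around which $\VV$ has nontrivial monodromy.

The Grassmannian of lines in $\PP^n$ is $G$, and $G_b\cong\PP^{n-1}$ is the space of lines through $b$. A \emph{pencil} of lines is a line in some $G_b$. The space of hyperplanes is $\Pd$.

\section{Rescaling a degeneration}\label{sec2}

In this section, we turn a degeneration into a statement about small neighbourhoods of one point of $\PP^n$.

Subtracting the trace from the Higgs field identifies the base of $\cM_J$ with
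$$
\A=\CC^h\oplus H^0(K^2)\oplus\dots\oplus H^0(K^r).
$$
We write $\eps\cdot u$ for the $\CC^*$ action with weights $1,2,\dots,r$. A point $u$ defines the spectral curve $\Sigma_u\subset T^*C$, of arithmetic genus $\tilde g$, with equation
$$
f_u=\eta^r+u_2\eta^{r-2}+\dots+u_r.
$$
Over the locus $\A^\circ$ of smooth curves, the first homology of the Hitchin fibres is
$$
\HH=\Lambda\oplus\QQ^{2h},\qquad \Lambda_u=\ker\bigl(H_1(\Sigma_u,\QQ)\to H_1(C,\QQ)\bigr).
$$

We use the following standard facts \cite{KP,Bar}. The complement of $\A^\circ$ is an irreducible hypersurface; let $F$ be its reduced equation and $w$ the weight of $F$. A general point of it is a curve with a single node $p$, and there $dF$ is a nonzero multiple of evaluation at $p$. The vanishing cycles are conjugate and span $\Lambda$, so $\Lambda$ is absolutely irreducible. Two of them, arising at a cuspidal curve, have intersection number $1$.

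\begin{defn}\label{def2.1}
A \emph{Hitchin approximation} for $(C,r,h)$ consists of Lagrangian fibrations $X_k\to\PP^n$, a local biholomorphism $\psi:(\A,0)\to(\PP^n,b_0)$, and nonzero numbers $\eps_k\to0$, such that the maps $\rho_k(u)=\psi(\eps_k\cdot u)$ satisfy:
\begin{enumerate}[(i)]
\item the divisors $\rho_k^{-1}(\Delta_k)$ have equations $F_k$ converging to $F$ uniformly on compact subsets of $\A$;
\item on every compact subset of $\A^\circ$, we have $\rho_k^*\VV_k\cong\HH$ for large $k$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop2.1}
Suppose $\cM_J$ is a limit of Lagrangian fibrations $X_t\to\PP^n$.
\begin{enumerate}[(a)]
\item If $\gcd(r,d)=1$, then for each small $t\neq0$ the constant sequence $X_t$ is a Hitchin approximation for $(C_t,r,h)$, where $C_t\to C$ as $t\to0$.
\item If $\gcd(r,d)>1$, then every sequence $t_k\to0$ of nonzero parameters has a subsequence along which $X_{t_k}$ is a Hitchin approximation for $(C,r,h)$.
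\end{enumerate}
\end{prop}

Consider the divisors in $\cB$ around which the first homology of the fibres has nontrivial monodromy. Let $\cF$ be a reduced equation of their union near $0\in\A\subset\cB$.

\begin{lemma}\label{lem2.1}
The restriction of $\cF$ to $\A$ is a unit times $F$.
\end{lemma}
\begin{proof}
The zero sets agree, so the restriction is a unit times $F^e$. Take a small disc transverse to $\{F=0\}$ at a one-nodal curve with vanishing cycle $\delta$. Move it to a general position in a nearby fibre $\cB_t$. It then meets $\{\cF=0\}$ in $e$ points, whose monodromies $T_1,\dots,T_e$ have product $x\mapsto x+\langle\delta,x\rangle\delta$.

The classes in $\delta^\perp$ are represented by loops in the smooth locus of the nodal Hitchin fibre. These loops extend to all nearby fibres, so every $T_i$ fixes $\delta^\perp$. Since the $T_i$ preserve a polarization, they are transvections along a common vector, and hence $T_ix=x+c_i\langle\delta,x\rangle\delta$. The $c_i$ are nonzero, and they have the same sign by positivity of unipotent local monodromy. They are integers because another vanishing cycle meets $\delta$ once. As $\sum c_i=1$, we get $e=1$.
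\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.1}]
For (b), let $\psi$ be the inclusion $\A\subset\PP^n$. Fix any sequence $\eps_k\to0$, and choose the subsequence so that $t_k\to0$ sufficiently fast. Then (i) follows from Lemma \ref{lem2.1}, and (ii) holds because $\cX\to\cB$ is smooth and proper near $\A^\circ$.

For (a), let $\cU\subset\cM_J$ be the locus where the Higgs field is zero. It is a finite \'etale quotient of $SU_C\times J$, where $SU_C$ is the moduli space of stable bundles with fixed determinant. The open subset $T^*\cU\subset\cM_J$ has complement of codimension at least $2$ \cite[II.6]{Fal}. In particular $\cO(T^*\cU)=\cO(\A)$ as graded rings.

\emph{Step 1: $\cU$ deforms with $X_t$.} Since $b_1(SU_C)=0$ and $b_2(SU_C)=1$, the space $H^2(\cM_J,\QQ)$ is spanned by a relatively ample class and $\wedge^2H^1(J)$. It therefore injects into the cohomology of a smooth Hitchin fibre. Thus every rational $2$-cycle in $\cU$ is homologous to one in a smooth fibre. That fibre deforms to a Lagrangian fibre of $X_t$, so $\sigma_t$ has period zero on the transport of every $2$-cycle in $\cU$.

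The obstruction to extending a Lagrangian deformation of $\cU$ from order $j$ to order $j+1$ lies in $H^1(\cU,\Omega^1_{\mathrm{closed}})\subset H^2(\cU,\CC)$. It equals the coefficient of $t^{j+1}$ in the class of $\sigma_t$, as one sees by comparing local primitives of $\sigma$ on local Lagrangian extensions. This is the local form of Voisin's theorem \cite{Voi}. All obstructions therefore vanish. Artin approximation in the relative Douady space gives submanifolds $\cU_t\subset X_t$. They are Lagrangian, since they are compact K\"ahler and $\sigma_t$ has no periods on them.

\emph{Step 2: coordinates on $\cB$.} By \cite{NR}, $SU_C$ has no vector fields and all its small deformations come from $C$. As $H^1(\cO_{SU_C})=0$, the \'etale cover of $\cU_t$ is a product $SU_{C_t}\times J_t$, with $J_t$ a complex torus. Trivialize the graded bundle of Hitchin bases of these products. A coordinate of weight $j$ on $\A$ then gives a family of sections of $\operatorname{Sym}^jT_{\cU_t}$. Indeed, the deck group acts trivially on these sections at $t=0$, and hence for all $t$.

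Let $I$ be the ideal of $\bigcup_t\cU_t$ in $\cX$, and let $E_j$ be the stalk at $0\in\mathbb{D}$ of the direct image of $\cO_\cX/I^{j+1}$. It is a finite $\cO_{\mathbb{D},0}$-module, and $E_j/tE_j$ embeds in $H^0(\cO_{\cM_J}/I^{j+1})$. Since $\cO(T^*\cU)=\cO(\A)$, the ring $\cO_{\cB,0}$ surjects onto the latter space. By Nakayama's lemma it surjects onto $E_j$.

We may therefore choose coordinates $(u,t)$ on $\cB$ such that each coordinate of weight $j$ lies in $I^j$, with leading term the corresponding Hitchin Hamiltonian of $\cU_t$. At $t=0$ they differ from the old coordinates by terms of higher weight.

\emph{Step 3: the discriminant.} Form the deformation of $\cX$ to the normal cone of $\bigcup_t\cU_t$, with parameter $\eps$. The functions $\eps^{-1}\cdot u$ and the relative form $\sigma/\eps$ extend to $\eps=0$. There they become the Hitchin map and the canonical form of $T^*\cU_t$.

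Let $(u,t)$ correspond to a smooth spectral curve of $C_t$. Outside a locus of codimension $2$, the Hitchin fibre meets the cotangent bundle in a dense open subset. Choose $2n$ loops in this subset forming a basis of the rational homology of the fibre. They extend to the fibres over all points near $(u,\eps=0,t)$. They stay independent, because their periods against the contractions of $\sigma/\eps$ with coordinate vector fields vary continuously and are $\mathbb{R}$-independent at $\eps=0$. Hence the pull-back of $\VV$ under $(u,\eps,t)\mapsto(\eps\cdot u,t)$ has no monodromy near $(u,0,t)$.

Write $\cF(\eps\cdot u,t)=\eps^m\tilde\cF(u,\eps,t)$, with $\tilde\cF$ not divisible by $\eps$. By the preceding paragraph, the hypersurface $\tilde\cF(u,0,t)=0$ is contained in the family of Hitchin discriminants of the curves $C_t$. That family is irreducible and does not contain $\{t=0\}$. Restricting to $t=0$ and applying Lemma \ref{lem2.1} gives $m=w$, and shows that $\tilde\cF(u,0,t)$ is a reduced equation of the discriminant of $C_t$. This proves (i).

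For general $u$, the complement of the cotangent bundle in the Hitchin fibre has codimension at least $2$. The loops above then identify the restriction to $\eps=0$ of the pulled-back local system with $\HH$. This proves (ii).
\end{proof}

The chart $\psi$ need not be linear, so lines in $\PP^n$ need not converge to lines in $\A$. They do in directions of weight greater than $r/2$. Put
$$
\TT=H^0(K^{r-1})\oplus H^0(K^r)\ \text{ if } r\geq3,\qquad \TT=H^0(K^2)\ \text{ if } r=2.
$$
For $x\in C$, let $\iota(x)$ be the hyperplane tangent to $\psi(\{u_r(x)=0\})$ at $b_0$. Then $\iota:C\to\Pd$ is the $r$-canonical embedding into a linear subspace.

\begin{lemma}\label{lem2.2}
Fix a Hitchin approximation.
\begin{enumerate}[(a)]
\item For $u\in\A$ there are affine linear maps $l_k:\TT\to\CC^n\subset\PP^n$ such that $\rho_k^{-1}l_k(v)\to u+v$ uniformly on compact subsets.
\item Let $\Sigma_u$ have a single node, lying over $x$. If $u^{(k)}\to u$ and $F_k(u^{(k)})=0$, the tangent hyperplanes to $\Delta_k$ at $\rho_k(u^{(k)})$ converge to $\iota(x)$.
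\end{enumerate}
\end{lemma}
\begin{proof}
For (a), set $l_k(v)=\psi(\eps_k\cdot u)+d\psi_{\eps_k\cdot u}(\eps_k\cdot v)$. If $a$ is the lowest weight of $\TT$, then $\psi^{-1}l_k(v)=\eps_k\cdot(u+v)+O(\eps_k^{2a})$. After rescaling the error is $O(\eps_k^{2a-r})$, and $2a>r$.

For (b), the conormal vector in the chart $\psi$ has components $\eps_k^{r-j}\partial F_k/\partial u_j$. Only the component of weight $r$ survives in the limit, and it tends to a nonzero multiple of evaluation at $x$.
\end{proof}

\section{Mordell--Weil lattices of lines}\label{sec3}

In this section, we construct Mordell--Weil classes from pencils of spectral curves and compute their monodromy for $r\geq3$.

\begin{lemma}\label{lem3.1}
Let $X\to\PP^n$ be any Lagrangian fibration.
\begin{enumerate}[(a)]
\item The variation of Hodge structure $\VV$ is simple and has no invariants.
\item For a general line $\ell$, let $\WW_\ell\subset \IH^1(\ell,\VV)$ be the space of rational classes orthogonal to $\sigma$. The intersection form on $\WW_\ell$ is definite, and $\WW_\ell$ is the Mordell--Weil group of $\cP$ over $\ell$, tensored with $\QQ$.
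\item The local system $\WW$ on an open subset of $G$ has finite monodromy, generated by loops in a general pencil.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $X$ by a $\QQ$-factorial terminalization, so that its singular locus has codimension at least $4$ \cite{Nam}. On a symplectic stratum \cite{Kal} of dimension $2j$, the components of $\pi$ Poisson commute and so have rank at most $j$. Thus $X$ is smooth over the complement of a subset of codimension $2$ in $\PP^n$. Over this complement $R^i\pi_*\cO_X\cong\Omega^i_{\PP^n}$, by Matsushita's theorem \cite{Mat} in the noncompact form of \cite{Sch}.

Outside codimension $2$, the sheaf $R^1\pi_*\cO_X$ is the canonical extension of a Hodge bundle of $\VV$ \cite[Theorem 2.6]{Kol}. A splitting of $\VV$ would therefore split $\Omega^1_{\PP^n}$, and a constant part would give it sections. This proves (a).

The $(0,2)$ part of $\IH^1(\ell,\VV)$ is $H^1(\ell,\Omega^1_{\PP^n}|_\ell)\cong\CC$, so the $(2,0)$ part is spanned by $\sigma$. Hence $\WW_\ell$ is the space of rational $(1,1)$ classes. Now (b) follows from the Hodge--Riemann relations and the theorem on normal functions \cite{Zuc}.

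The monodromy of $\WW$ preserves a lattice and a definite form, so it is finite. Given a dense open subset $G^\circ\subset G$, the points $b$ with $G_b\cap G^\circ=\emptyset$ have codimension at least $2$, since a divisor meets every line. Apply \cite[Lemma 1.5]{Nori} to the projection of the flag variety to $\PP^n$. It shows that $\pi_1(G_b\cap G^\circ)\to\pi_1(G^\circ)$ is surjective for general $b$. The Zariski--Lefschetz theorem for $G_b$ finishes (c).
\end{proof}

For a monodromy orbit $O$ in $\WW$, let $Z\to G$ be the normalization of $G$ in the corresponding cover of degree $|O|$. We denote by $\gamma(O)$ the genus of the preimage in $Z$ of a general pencil.

Now fix a Hitchin approximation. As $\Lambda$ is absolutely irreducible and nontrivial, the polarization of $\VV_k$ restricts to a nonzero multiple of the intersection form on $\Lambda$.

\begin{lemma}\label{lem3.2}
Let $R\subset\A^\circ$ be compact. For large $k$, the form $\sigma$ has period zero on every $1$-cycle in $\rho_k(R)$ with coefficients in $\Lambda$.
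\end{lemma}
\begin{proof}
Enlarge $R$ to a deformation retract of $\A^\circ$. Since $\sigma$ extends over the singular fibres, its class in $H^1(\PP^n\setminus\Delta_k,\VV_k\otimes\CC)$ is trivial on meridians. By Definition \ref{def2.1}, it gives a class in $H^1(\A^\circ,\Lambda\otimes\CC)$ that is trivial on meridians. We show that all such classes vanish.

Let $q:\mathcal S\to\A'$ be the universal spectral curve over the locus of curves with at most one node. The classes in question lie in $H^1(\A',R^1q_*\CC)$. The cohomology of $\A'$ injects into that of $\mathcal S$, because $q$ is projective. By the Leray spectral sequence, $H^1(\A',R^1q_*\CC)$ is thus a quotient of the kernel of $H^2(\mathcal S)\to H^2(\Sigma_u)$. Up to codimension $2$, the space $\mathcal S$ is an affine bundle over $T^*C$. Hence $H^2(\mathcal S)=H^2(C)$ and the kernel is zero.
\end{proof}

Choose a general point $u\in\A$ and a general two-dimensional subspace $U\subset\TT$. For $v\in\PP(U)$, let $Y_v\subset T^*C$ be the curve $f_{u+v}-f_u=0$. The curves $\Sigma_{u+\lambda v}$ form a pencil on the ruled surface compactifying $T^*C$. Its member at $\lambda=\infty$ is the closure of $Y_v$ plus a multiple of the section at infinity. Its base scheme $\Sigma_u\cap Y_v$ has length $N$.

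The members with $\lambda\neq\infty$ are integral. Indeed, the curves splitting into parts of degrees $r_1$ and $r_2$ have codimension $2r_1r_2(g-1)-1\geq3$ in $\A$. For all but finitely many $v$, the base points $p_1,\dots,p_N$ are distinct and $Y_v$ is smooth. The remaining values of $v$ are of two types.
\begin{enumerate}[(I)]
\item The curve $Y_v$ is smooth, and two base points collide at a point $p$.
\item For $r\geq3$: the base points are distinct, and $Y_v$ is the union of a cotangent fibre, containing $r$ of them, and an irreducible curve containing the other $N-r$. For $r=2$: the section $v$ has a double zero at which $u_2\neq0$.
\end{enumerate}

For $r=2$ this is clear, since $Y_v$ is a union of cotangent fibres and $U$ is a Lefschetz pencil on $C$. For $r\geq3$ the system $\TT$ embeds $T^*C$, so $U$ is a Lefschetz pencil on $\Sigma_u$. It has full symmetric monodromy and $3N$ simple branch points. The curve $Y_v$ is the graph of $-v_r/v_{r-1}$ unless these sections have a common zero. That happens on an irreducible hypersurface in $\PP(\TT)$, whose general member is transverse to $\Sigma_u$ by Bertini's theorem.

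In case (I), one member $\Sigma_{u+\lambda_0v}$ is singular at $p$. It has a single node, because the general curve $\Sigma_u$ misses the singular points of the finitely many worse curves in the plane $u+U$. The curve $Y_v$ is tangent to neither branch, since it meets this member with multiplicity two. As $dF$ is evaluation at $p$, the function $F(u+\lambda v)$ satisfies
\begin{equation}\label{eq1}
F=\partial_\lambda F=0,\qquad \partial_\lambda^2F\neq0,\qquad \partial_vF\neq0
\end{equation}
at that point.

Take $l_k$ as in Lemma \ref{lem2.2}, perturbed slightly so that it is very general. The lines $l_k(\CC v)$, for $v\in\PP(U)$, form a general pencil in $\PP^n$. We regard $\WW_k$ as a local system on $\PP(U)$ minus finitely many points. A priori we know nothing about the position of these points.

\begin{lemma}\label{lem3.3}
Let $v_0\in\PP(U)$. Let $D$ be a rational combination of connected components of the base scheme at $v_0$, of degree zero on each irreducible component of $Y_{v_0}$. There is a disc around $v_0$ on which, for large $k$, the continuation of $D$ defines a single-valued flat section $[D]$ of $\WW_k$.

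These sections are linear in $D$ and agree on overlaps of discs. After scaling the form on $\WW_k$, it is positive definite and
\begin{equation}\label{eq2}
\Bigl\langle \Bigl[\sum a_ip_i\Bigr],\Bigl[\sum a_i'p_i\Bigr]\Bigr\rangle=\sum a_ia_i'.
\end{equation}
\end{lemma}
\begin{proof}
The continuation of $D$ is a relative Cartier divisor on the family of curves parametrized by $(\lambda,v)$. It has degree zero on every component of every member at $v_0$. Its Chern class therefore vanishes over small discs around $\lambda=\infty$ and around the singular members, for all $v$ near $v_0$. Let $R_0\subset\CC$ be the compact complement of these discs.

The Chern class lifts to a relative class, which gives an element of $H^1(R_0,\partial R_0;H^1(\Sigma))$ that is constant in $v$. By Poincar\'e duality, its $\Lambda$-component is a $1$-cycle in $R_0$ with coefficients in $\Lambda$. By Definition \ref{def2.1} and Lemma \ref{lem2.2}, it transports to a continuous family of cycles on the lines $l_k(\CC v)$ that avoid $\Delta_k$. Their classes lie in $\WW_k$ by Lemma \ref{lem3.2}.

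For general $v$, the total space of the pencil of curves is the ruled surface blown up at the $p_i$, and $D$ is a combination of exceptional curves. The constant summand $H^1(C)$ of $H^1(\Sigma)$ contributes nothing to intersection numbers, since $R_0$ is planar. This gives \eqref{eq2}, up to a fixed nonzero scalar.

Finally, two cycles representing the class of the same divisor on the punctured line have a difference of self-intersection zero. Since $\WW_k$ is definite, they define the same element of $\WW_k$.
\end{proof}

Cover $\PP(U)$ by finitely many such discs, with each point of type (I) or (II) the centre of one disc and contained in no other, and take $k$ large. The discs around these points can be chosen arbitrarily small.

\begin{lemma}\label{lem3.4}
On a disc of type \textup{(I)}, where $p_1$ and $p_2$ collide, the classes $[D]$ have monodromy around exactly one point. The monodromy of $\WW_k$ there is the reflection in $[p_1-p_2]$.
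\end{lemma}
\begin{proof}
Divisors with equal coefficients at $p_1$ and $p_2$ give single-valued sections by Lemma \ref{lem3.3}. Let $\mathbf d$ be a small disc around $\lambda_0$. By \eqref{eq1} and the convergence $F_k\to F$, each line meets $\Delta_k$ in two points of $\mathbf d$. These collide for exactly one value of $v$, and do so simply. They have the same vanishing cycle, so away from this value $\IH^1_c(\mathbf d,\VV_k)$ is a local system of rank one.

The class $[p_1-p_2]$ comes from this rank one system, since a short path joins $p_1$ to $p_2$ in every member with $\lambda\notin\mathbf d$. It changes sign around the boundary of the disc of type (I). Because the pencil is general, the tangent line is transverse to $\Delta_k$ elsewhere. Its monodromy is thus a half twist supported in $\mathbf d$, which acts trivially on the orthogonal complement of $[p_1-p_2]$.
\end{proof}

Call the monodromy translates of $[p_1-p_2]$ \emph{roots}. They have norm $2$, and the reflections in them lie in the monodromy group. The product of the reflections in two roots $\beta,\beta'$ preserves a lattice, so its trace $\rk\WW_k-4+\langle\beta,\beta'\rangle^2$ is an integer. Since $\langle\beta,\beta'\rangle$ is rational,
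\begin{equation}\label{eq3}
\langle\beta,\beta'\rangle\in\mathbb Z.
\end{equation}

\begin{prop}\label{prop3.1}
Let $r\geq3$. For large $k$, the $N$ vectors $[p_i-\frac1N\sum_jp_j]$ form a monodromy orbit $O$. The monodromy acts on $O$ as the full symmetric group, and $\gamma(O)=\tilde g$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem3.3} and \ref{lem3.4}, it remains to understand a disc of type (II). Let $T$ be the monodromy along any loop in this disc. Say $p_1,\dots,p_r$ lie on the cotangent fibre. By Lemma \ref{lem3.3}, $T$ fixes the span $E$ of the classes $[p_i-p_j]$ with $i,j\leq r$ or $i,j>r$.

Consider the root $\beta=[p_1-p_N]$. By \eqref{eq2}, its component $\beta^\perp$ orthogonal to $E$ has norm $\frac1r+\frac1{N-r}$. Since $r\geq3$ and $N\geq36$,
$$
\|\beta-T\beta\|^2=\|\beta^\perp-T\beta^\perp\|^2\leq4\Bigl(\frac1r+\frac1{N-r}\Bigr)<2.
$$
The left side equals $4-2\langle\beta,T\beta\rangle$, which is an even integer by \eqref{eq3}. Thus $T\beta=\beta$, and $T$ fixes all $N$ vectors.

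The $N$ vectors therefore form a cover of the whole pencil, with full symmetric monodromy and exactly $3N$ simple branch points. Its genus is $\tilde g$. By Lemma \ref{lem3.1}(c), they form a single orbit of the full monodromy group.
\end{proof}

\section{Recovering the surface}\label{sec4}

In this section, we construct a surface from a monodromy orbit and prove the main theorems. The rank two case relies on Proposition \ref{prop4.2}, which is proved in Section \ref{sec5}.

Let $X\to\PP^n$ be a Lagrangian fibration with $n\geq3$, and let $O\subset\WW$ be an orbit with $|O|>1$. After multiplication by an integer, the tautological vector over $Z$ is the class of a rational section $s$ of $\cP$ over the universal line of $Z$. For general $b$, the preimage $Z_b$ of $G_b$ is irreducible by Lemma \ref{lem3.1}(c). Evaluating $s$ at $b$ gives a rational map
$$
\ev_b:Z_b\dashrightarrow\cP_b .
$$
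For $\ell=\PP(E)$ we have $T_\ell G=\operatorname{Hom}(E,\CC^{n+1}/E)$, and $\sigma$ identifies $\operatorname{Lie}\cP_b$ with $T_b^*\PP^n$.

\begin{lemma}\label{lem4.1}
A resolution of $Z$ carries a nonzero holomorphic $2$-form $\omega$ with the following property. At a general point over $\ell=\PP(E)$, for a basis $b,b'$ of $E$, there is a symmetric form $Q$ on $\CC^{n+1}/E$ such that
$$
\omega(\xi,\xi')=Q(\xi b,\xi'b')-Q(\xi b',\xi'b).
$$
Up to a nonzero scalar, $d\ev_b(\xi)=Q(\xi b',\cdot)$. The image of $\ev_b$ lies in no translate of a proper abelian subvariety of $\cP_b$.
\end{lemma}
\begin{proof}
Let $\sigma_\cP$ be the form on $\cP$ induced by the canonical form of $T^*\PP^n$. If $m$ is a multisection of $X$, then $s^*\sigma_\cP=(m+s)^*\sigma-m^*\sigma$ on the cover where $m$ is defined. Since $\sigma$ extends to a resolution of $X$, the form $s^*\sigma_\cP$ is regular on any smooth projective model of the universal line. The universal line is a $\PP^1$-bundle, so this form is the pull-back of a form $\omega$ from a resolution of $Z$.

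The lines through any point $b\in\ell$ are sent into the Lagrangian fibre $\cP_b$. Hence all the subspaces $\{\xi:\xi b=0\}$ are isotropic, which is equivalent to the stated shape of $\omega$. Pairing a vector in one of them with an arbitrary vector gives the formula for $d\ev_b$.

If $\ev_b$ were constant, all sections in $O$ would agree at a general point of a general line. Thus $\omega\neq0$, and the images of the $\ev_b$ generate a nonzero abelian subscheme of $\cP$. It is all of $\cP$ by Lemma \ref{lem3.1}(a).
\end{proof}

We call the generic rank of $Q$ the \emph{rank} of $O$. It is the dimension of the image of $\ev_b$.

\begin{lemma}\label{lem4.2}
Suppose $O$ has rank one and the monodromy acts on $O/\pm$ as the full symmetric group. Then there is a smooth projective surface $S$ with a morphism $\varphi:S\to\Pd$ such that $Z$ is birational over $G$ to
$$
\{(y,\ell)\in S\times G:\ell\subset\varphi(y)\}.
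$$
The form $\omega$ descends to $S$, and $W=\varphi(S)$ is a nondegenerate surface. If $O\neq-O$, then $S\to W$ is birational. If $O=-O$, it has degree two and its involution $\tau$ satisfies $\tau^*\omega=-\omega$.
\end{lemma}
\begin{proof}
For general $z\in Z$, the kernel of $Q$ defines a hyperplane $H(z)\supset\ell$. The kernel of the closed form $\omega$ is $\operatorname{Hom}(E,\ker Q)$, and it defines a foliation of codimension two. The lines in a local leaf sweep out a hypersurface whose tangent hyperplane at $b\in\ell$ is $H(z)$. So $H(z)$ does not change when $\ell$ moves in the leaf through a fixed point $b$. Such motions span the tangent space of the leaf, and therefore $H$ is constant on leaves. The lines in a hyperplane have codimension two in $G$, so the image of $H$ is a surface $W$.

The image of $d\ev_b$ is the conormal line of $H(z)$, and these lines span $T_b^*\PP^n$ by Lemma \ref{lem4.1}. Hence $W$ is nondegenerate. The map $Z/\pm\to G$ factors through $\{(H,\ell)\in W\times G:\ell\subset H\}$, which has degree $\deg W>1$ over $G$. Since the monodromy is primitive, the first map is birational.

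Take for $S$ a resolution of the Stein factorization of $Z\dashrightarrow W$. The form $\omega$ descends to $S$, because the fibres are its leaves. If $O=-O$, the involution $s\mapsto-s$ changes the sign of $\omega$, so it acts nontrivially on $S$.
\end{proof}

In this situation, put $L=\varphi^*\cO(1)$, and let $C_b\in|L|$ be the curve of hyperplanes through $b$. It is birational to the preimage of a general pencil through $b$. Thus $L^2=|O|$, and $C_b$ has genus $\gamma(O)$.

\begin{prop}\label{prop4.1}
Suppose the monodromy acts on $O/\pm$ as the full symmetric group, and
$$
2\gamma(O)-2\leq|O|.
$$
Then equality holds, $O$ has rank one, and $S$ can be taken to be a K3 or abelian surface. Moreover $\VV_b\cong H^1(C_b)/H^1(S)$ if $O\neq-O$, while $\VV_b$ is the $\tau$-anti-invariant part of this quotient if $O=-O$.
\end{prop}
\begin{proof}
We use the following observation twice. Suppose a smooth projective surface has $p_g>0$, and its canonical class has degree at most zero on a nef and big divisor. Then all pluricanonical divisors are supported on the negative definite configuration of curves of degree zero. So the degree is zero, and the minimal model is a K3 or abelian surface.

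Let $Z'$ be a resolution of the preimage of a general plane in $G_b$, and let $H'$ be the pull-back of a line. By adjunction $K_{Z'}\cdot H'=2\gamma(O)-2-|O|\leq0$. If $O$ had rank at least two, $Z'$ would map onto a surface in $\cP_b$, so $p_g(Z')>0$ and hence $q(Z')\leq2$. But $Z'$ generates $\cP_b$, by Lemma \ref{lem4.1} and the Lefschetz theorem. Since $n\geq3$, the rank is one.

Now Lemma \ref{lem4.2} applies, and $K_S\cdot L=2\gamma(O)-2-|O|$. The observation gives equality and the claim about the minimal model. The exceptional curves have $L$-degree zero, so $\varphi$ descends to the minimal model.

The map $\ev_b$ factors through $C_b$. This embeds $\VV$ in the local system $H^1(C_b)$, and in its anti-invariant part if $O=-O$. That local system, or its anti-invariant part, is the Radon transform of a simple perverse sheaf on $W$. By \cite[Theorem 5.5]{Bry} it has at most one nonconstant irreducible constituent. Its invariants come from $H^1(S)$ by the global invariant cycle theorem, and $\VV$ has no invariants.
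\end{proof}

The following is the rank two counterpart of Proposition \ref{prop3.1}.

\begin{prop}\label{prop4.2}
Fix a Hitchin approximation with $r=2$ and $h\leq g$. After passing to a subsequence, $\WW_k$ contains an orbit $O$ with full symmetric monodromy on $O/\pm$, of one of the following types.
\begin{itemize}
\item[\textup{(A)}] $O\neq-O$, $|O|=8g-8$, and $\gamma(O)\leq4g-3$.
\item[\textup{(B)}] $O$ is the set of roots and $|O|=8g-8$. Over a general pencil, $Z/\pm$ has genus at most $g$, and $Z\to Z/\pm$ has $4g-4$ branch points.
\item[\textup{(D)}] $O=-O$ and $|O|=16g-16$. Over a general pencil, $Z/\pm$ has genus at most $4g-3$, and $Z\to Z/\pm$ is \'etale.
\end{itemize}
\end{prop}

\begin{thm}\label{thm4.1}
Fix a Hitchin approximation for $(C,r,h)$ with $h\leq g$. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[\textup{(A)}] The base of $X_k$ is a complete linear system $|L|$ on a K3 or abelian surface $S$, with $h=g-q(S)$ and $\VV_b\cong H^1(C_b)/H^1(S)$. If $X_k$ does not depend on $k$, then $S$ contains $C$ and $L\equiv rC$.
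\item[\textup{(B)}] We have $r=2$, $h=0$ and $g\leq10$, and $C$ is a limit of fixed curves of antisymplectic involutions of K3 surfaces.
\item[\textup{(D)}] We have $r=2$ and $h\in\{g-2,g-1\}$.
\end{itemize}
\end{thm}
\begin{proof}
The orbits in Propositions \ref{prop3.1} and \ref{prop4.2} all satisfy the hypotheses of Proposition \ref{prop4.1}. In particular the genus bounds are equalities. We count the orbit of Proposition \ref{prop3.1} as type (A).

\emph{Type} (A). Here $n=\tilde g-q(S)$, so $h=g-q(S)$. Riemann--Roch gives $h^0(L)=\chi(\cO_S)+\tilde g-1=n+1$, so the linear system is complete.

Suppose $X_k$ is constant. The divisor $\Delta$ consists of critical values of the projection $\{(y,b):b\in\varphi(y)\}\to\PP^n$. At a critical point $(y,b)$, the image of the differential is the hyperplane $\varphi(y)$. Hence the tangent hyperplanes to $\Delta$ lie in $W$, and Lemma \ref{lem2.2}(b) gives $\iota(C)\subset W$.

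Let $C'\subset S$ be an irreducible curve mapping onto $\iota(C)$. We claim this map is birational. Otherwise, as $L^2\geq10$, Reider's theorem \cite{Rei} gives a curve of $L$-degree at most two through each general point of $C'$. These curves cover $S$, and the general one maps birationally to a line or conic. This is impossible because $S$ is not uniruled.

Thus $L\cdot C'=r(2g-2)$. Adjunction gives $C'^2\geq2g-2$. Since $L^2=r^2(2g-2)$, the Hodge index theorem gives the opposite inequality. Therefore $C'\cong C$ and $L\equiv rC'$.

\emph{Type} (D). Let $q^-$ be the dimension of the space of anti-invariant holomorphic $1$-forms on $S$. Since $\tau$ is antisymplectic, $q^-=0$ for a K3 surface and $q^-=1$ for an abelian surface. Here $n=4g-4-q^-$, so $h=g-1-q^-$.

\emph{Type} (B). Now $n=3g-3-q^-$, so $h=0$ and $S$ is a K3 surface. The fixed locus of $\tau$ has $L$-degree $4g-4$.

Let $\Delta'$ be the component of $\Delta_k$ appearing in Lemma \ref{lem3.4}. The monodromy around a general tangent line to $\Delta'$ changes the sign of an element of $O$. So this line lies in a hyperplane $\varphi(y)$ with $\tau y=y$. Only finitely many such hyperplanes pass through a general point of $\Delta'$, and hence the tangent hyperplane there is one of them.

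By Lemma \ref{lem2.2}(b), there are therefore components $B_k$ of the fixed loci whose images converge to a cycle containing $\iota(C)$. The Hodge index theorem gives
$$
(2g(B_k)-2)(8g-8)\leq(4g-4)^2,
$$
so $g(B_k)\leq g$. A subsequence of the maps $B_k\to\Pd$ has a stable limit, with a component dominating $C$. Thus $g(B_k)=g$ and $B_k\to C$ in moduli. Finally, a fixed curve of an antisymplectic involution of a K3 surface has genus at most $10$ \cite{Nik}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Combine Proposition \ref{prop2.1} with Theorem \ref{thm4.1}. If $h=0$, then (A) and (D) are impossible because $g\geq3$. If $r\geq3$ or $h=g$, only (A) is possible. In non-coprime degree the conclusion holds along a subsequence of every sequence $t_k\to0$, and hence for all small $t\neq0$.
\end{proof}

\section{Rank two}\label{sec5}

This section contains the proof of Proposition \ref{prop4.2}. The norm estimate in Proposition \ref{prop3.1} fails for $r=2$. Instead we first show that a suitable orbit has rank one, and then bound its branching.

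\begin{lemma}\label{lem5.1}
For large $k$, the monodromy of $\VV_k$ is Zariski dense in the symplectic group. In particular $\cP_b$ is simple for very general $b$.
\end{lemma}
\begin{proof}
Let $\delta\in\Lambda$ be a vanishing cycle. The span of its orbit is the unique irreducible summand on which the transvection along $\delta$ acts nontrivially. It is thus a subvariation of Hodge structure, and equals $\VV_k$ by Lemma \ref{lem3.1}(a).

Divide the orbit into classes under the equivalence relation generated by non-orthogonality. Their spans give an orthogonal decomposition of $\VV_k$ into pieces of equal dimension. One piece contains $\Lambda$, which has rank $6g-6>n$. So there is only one class, and \cite[Lemme 5.11]{Del} applies.
\end{proof}

For general $v\in\PP(U)$, there are two base points $p_i^\pm$ over each of the $4g-4$ zeros of $v$. They give orthogonal roots $\alpha_i=[p_i^+-p_i^-]$. Loops avoiding the special discs permute these roots up to sign, through the full symmetric group. By Lemma \ref{lem3.3}, for a suitable labelling, every loop in a disc of type (II) fixes
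\begin{equation}\label{eq4}
\alpha_1+\alpha_2,\quad\alpha_3,\quad\dots,\quad\alpha_{4g-4}.
\end{equation}

\begin{lemma}\label{lem5.2}
The set $\Phi$ of roots is either $\{\pm\alpha_i\}$, or a root system of type $A_{8g-9}$ or $D_{8g-8}$. In the last two cases the $\alpha_i$ have disjoint supports in the standard coordinates.
\end{lemma}
\begin{proof}
By \eqref{eq3}, $\Phi$ is a simply laced root system. Let $T$ be the monodromy of a loop in a disc of type (II), and put $\beta=T\alpha_1$. By \eqref{eq4}, $\langle\beta,\alpha_1+\alpha_2\rangle=2$ and $\beta$ is orthogonal to the other $\alpha_i$. So either $\beta\in\{\alpha_1,\alpha_2\}$, or $\langle\beta,\alpha_1\rangle=\langle\beta,\alpha_2\rangle=1$. If the first alternative always holds, then $\Phi=\{\pm\alpha_i\}$.

Otherwise, translating $\beta$ gives for each pair $i\neq j$ a root $\beta_{ij}$ that pairs to $\pm1$ with $\alpha_i$ and $\alpha_j$, and to $0$ with the others. All the $\alpha_i$ then lie in one irreducible component of $\Phi$. Each of our generators of the monodromy group preserves this component, so $\Phi$ is irreducible. The root $\beta$ is not in the span of the $\alpha_i$, since its projection to that span has norm one. Hence $\Phi$ has rank at least $4g-3\geq9$, and is of type $A$ or $D$.

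Two orthogonal roots have equal or disjoint supports. If $\alpha_i$ and $\alpha_j$ had equal supports, every root would pair with them with the same parity, contradicting the existence of $\beta_{il}$ for $l\neq i,j$. The supports are thus disjoint and involve $8g-8$ coordinates. The monodromy acts by signed permutations, and by \eqref{eq4} it preserves this set of coordinates. It is also transitive on coordinates, so there are no others.
\end{proof}

If $\Phi=\{\pm\alpha_i\}$, put $O=\Phi$ and $m=4g-4$; this is type (B). Otherwise put $m=8g-8$, let $e_1,\dots,e_m$ be the projections of the coordinate vectors to the span of $\Phi$, and let $O$ be the orbit of $e_1$. In type $D$ we have $O=\{\pm e_a\}$.

In type $A$ the monodromy group lies in $\mathfrak S_m\times\{\pm1\}$. Let $\chi$ be its projection to the second factor. If $\chi$ is trivial, then $O=\{e_a\}$. In all cases the monodromy acts on $O/\pm$ as $\mathfrak S_m$.

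The cycles of Lemma \ref{lem3.3} can be transported along any path of general directions in $\PP(\TT)$. So two general choices of $U$ give the same $\Phi$ for large $k$, and we are free to change $U$ below.

\begin{lemma}\label{lem5.3}
For large $k$, the orbit $O$ has rank one, and in type $A$ the character $\chi$ is trivial.
\end{lemma}
\begin{proof}
Let $\WW'$ be the span of $O$ and $\Gamma$ its monodromy group. Let $\tilde Z_b\to G_b$ be the associated normal $\Gamma$-cover, with $b$ very general. Each $s\in O$ gives a rational map $\ev_s:\tilde Z_b\dashrightarrow\cP_b$.

As in \cite[Lemma 3.3]{FWZ}, this map is a morphism. Indeed, by Lemma \ref{lem4.1}, the invariant $1$-form on $\cP_b$ given by the direction of $\ell$ kills $d\ev_s$ at points over $\ell$. By continuity, this form vanishes on the image of any curve in a fibre of a resolution of the graph. Since $\cP_b$ is simple, such images are points.

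Apply the decomposition theorem to the $\PP^1$-bundle $\operatorname{Bl}_b\PP^n\to G_b$. It shows that
$$
M_b:=\operatorname{Hom}_\Gamma\bigl(\WW',\IH^3(\tilde Z_b)\bigr)=\IH^3(G_b,\WW')
$$
is a subquotient of
$$
\IH^4(\operatorname{Bl}_b\PP^n,\VV)=\IH^4(\PP^n,\VV)\oplus\VV_b,
$$
compatibly with the monodromy in $b$. By Lemma \ref{lem5.1}, the local system $M$ contains $\VV$ at most once, and does not contain the primitive part of $\wedge^3\VV$.

For $\zeta\in H^3(\cP_b)$, consider the odd equivariant function $s\mapsto\ev_s^*\zeta$ on $O$. In types (B) and $D$ it extends linearly to $\WW'$, and so defines an element of $M_b$. In type $A$ the same is true after subtracting the average over $e_1,\dots,e_m$. If $\chi$ is trivial, this average lies in $H^3(G_b)=0$.

Holomorphic $3$-forms $\zeta$ are primitive, so they give zero in $M_b$. Let $\nu$ be the rank of $O$. There are two cases.

\emph{The type is not $A$, or $\chi$ is trivial.} Then $\ev_s$ kills all holomorphic $3$-forms, so $\nu\leq2$. Let $\theta\in H^2(\cP_b)$ be the polarization and $H$ the pull-back of the hyperplane class of $G_b$. For $a\in\VV_b$, the classes $\ev_s^*(\theta a)$ and $H\ev_s^*a$ define two maps $\VV\to M$. The second is nonzero by hard Lefschetz. Hence there is a constant $c$ with
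$$
\ev_s^*(\theta a)=c\,H\ev_s^*a .
$$
Since $\nu\leq2$, we get $0=\ev_s^*(\theta^2a)=c^2H^2\ev_s^*a$. Hard Lefschetz gives $c=0$. Then $\ev_s^*\theta^2=0$, and therefore $\nu=1$.

\emph{The type is $A$ and $\chi$ is nontrivial.} Now the third exterior power of $d\ev_{e_a}$ does not depend on $a$. A linear map of rank at least four is determined by its third exterior power up to a cube root of unity. The $m$ maps $d\ev_{e_a}$ are distinct, by Lemma \ref{lem4.1} applied to $\Phi$. Hence $\nu\leq3$.

The variety $Z_b$ maps finitely to the projectivized conormal variety of $\ev_b(Z_b)\subset\cP_b$. Both have dimension $n-1$, and the map is birational because distinct elements of $O$ have distinct values at $b$. So over the smooth locus of its image, $\ev_b$ is a projective bundle whose fibres are linear subspaces of $G_b$ of codimension $\nu$. By adjunction, the ramification divisor of $Z_b\to G_b$ has degree $\nu$ on a line in a general fibre. All ramification indices over the branch divisor of $\chi$ are even, so that divisor has degree at most $2\nu\leq6$. It is nonempty because $G_b$ is simply connected.

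Suppose this happens for infinitely many $k$. Restrict the branch divisors to $\PP(\TT)$ using $l_k$, and pass to a convergent subsequence. The character $\chi$ is trivial on reflections. We claim it is ramified only in discs of type (II).

To see this, let $T$ be the monodromy of a meridian with $\chi(T)=-1$ outside those discs. Then $T$ fixes every $\alpha_i$ and acts by $-1$ on their orthogonal complement in $\WW'$. In particular $Te_a=-e_{a'}$, where $e_a-e_{a'}$ is one of the $\pm\alpha_i$. Take a general line in a fibre of $\ev_b$ belonging to the sheet $e_a$. This is a pencil of lines in a plane on which $e_a$ is single-valued, and it meets the corresponding branch divisor. We exclude such divisors, together with those in discs of type (II), by the following count, which applies to any meridian with $\chi=-1$.

Let $B$ be a component of the branch divisor of $\chi$. Over a general pencil, the invariants of a meridian of $B$ contain the vectors \eqref{eq4}. If $B$ specializes into the discs of type (II), its limit contains the dual hypersurface of the bicanonical curve. That hypersurface is irreducible of degree $10(g-1)>6$, which is impossible. Otherwise the meridians of $B$ act as the element $T$ above, which is determined by the set $\{\pm\alpha_i\}$. In that case $T$ is $+1$ on the span of the $\alpha_i$, and the image of $T-1$ is the whole orthogonal complement of this span.

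The image of $T-1$ consists of classes supported near the one point of a general line of $B$ at which it is not transverse to the stratification of $\Delta_k$. In each $G_b$, the divisor $B$ meets every component $B'$ of the branch divisor that specializes to the dual of the bicanonical curve. Some such $B'$ has a meridian $T'$ with $T'\alpha_1=\beta\notin\{\alpha_1,\alpha_2\}$. It fixes $\alpha_3,\dots,\alpha_{4g-4}$ and has $\chi(T')=1$, so it permutes the four coordinates occurring in $\alpha_1$ and $\alpha_2$ and fixes the rest. Thus over a general pencil, $Z/\pm$ is branched at least once in each of the $10(g-1)$ discs of type (II), and once in each of the $4g-4$ discs of type (I). Its only other branching is at the at most six points of $B$.

We now compare with the fibres of $\ev_b$. Write the ramification divisor of $Z_b\to G_b$ as $R_1+R_2$, where $R_1$ lies over the branch divisor of $\chi$. The divisor $R_2$ contains the ramification given by reflections, so it has degree at least one on a line in a general fibre: along it $Q$ has a pole, by the local model \eqref{eq1}. Hence $R_1$ has degree at most two on such a line, and the branch divisor of $\chi$ has degree $2$ or $4$. Along $R_1$ we have $\ev_{e_a}=-\ev_{e_{a'}}$, so the map $\ev_{e_a+e_{a'}}$ is torsion on a whole ramification divisor of $\tilde Z_b$. Its stabilizer is the centralizer of $T$, which permutes the $4g-4$ pairs $\{a,a'\}$.

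On a line $\ell$ belonging to $B$, the span of the $\alpha_i$ is therefore invariant under the monodromy of $B$. Choose a general net in $\PP(\TT)$. The curve cut on it by $B$ meets the curve cut by $B'$, near a direction $v_0$ of type (II). The local monodromy group there fixes \eqref{eq4} and contains both $T$ and $T'$. The roots $\beta_{34}$ and $\beta_{35}$ are moved by $T$, and Lemma \ref{lem5.4} below shows that this is impossible. Thus $\chi$ is trivial.
\end{proof}

We isolate the last step, because it gives a direct reason why no element with $\chi=-1$ can occur.

\begin{lemma}\label{lem5.4}
Suppose $\Phi$ has type $A$ and $\nu\leq3$. Then $\chi$ is trivial.
\end{lemma}
\begin{proof}
Suppose not. As in Lemma \ref{lem4.2}, the leaves of $\ker\omega$ are the Grassmannians of lines in linear subspaces of codimension $\nu$. Let $\Pi$ be a general plane in a general such subspace. The section $e=e_1$ is single-valued on the lines of $\Pi$. Every general pencil in $\Pi$ is a general line in a fibre of some $\ev_b$. So the dual plane $\check\Pi$ lifts to $Z$ and meets the ramification divisor at general points of its components.

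Each component of the branch divisor in $G$ consists of the lines tangent to a divisor in $\PP^n$, or of the lines meeting a stratum of codimension two. In both cases its conormal vector at $\ell$ is $p\otimes H$, where $p\in\ell$ is the non-transverse point and $H\supset\ell$ is a hyperplane. Let $\Gamma_1\subset\check\Pi$ be a component of the ramification lying over the branch divisor of $\chi$. Let $\Gamma_2\subset\check\Pi$ be a component lying over the divisor of tangent lines in Lemma \ref{lem3.4}.

Along $\Gamma_j$, the monodromy $T_j$ moves $e$. The class $e$ is flat on $\check\Pi$, and it pairs nontrivially with the vanishing classes at $p$. Hence the class of $e$ in $H^1(\Pi\setminus\Delta_k,\VV)$ is not locally trivial at $p$. There are only finitely many such points in $\Pi$, so $\Gamma_j$ is the pencil of lines through a fixed point $p_j$.

At $p_2$ the divisor $\Delta_k$ is smooth and the local monodromy of $\VV$ is a transvection. Only reflections arise at such a point, so $p_1\neq p_2$. Consider a general line of $\Pi$ close to the line $p_1p_2$. It carries vanishing classes near $p_1$ and near $p_2$, with disjoint supports. Thus there are monodromy elements $T_1,T_2$ with
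$$
\chi(T_1)=-1,\qquad T_2=\text{the reflection in }e_1-e_2,\qquad T_1(e_1-e_2)=e_1-e_2.
$$
It follows that $T_1e_1=-e_2$. Hence $e_1=\frac12(e_1-T_1e_1)+\frac12(e_1-T_2e_1)$ is a sum of vanishing classes, and $e$ restricts to a torsion section on the line $p_1p_2$.

Let $P$ be the linear subspace containing $\Pi$. The points $p_j$ sweep out subvarieties $A_j\subset P$ of codimension two, of degrees adding up to at most $\nu\leq3$. The section $e$ is torsion on their join. Since $e$ is not torsion on $P$, the join is a hyperplane $P'\subset P$, and $A_1,A_2$ are hypersurfaces in $P'$. A line of $P'$ meets $A_2$ only once, because $e_1$ cannot pair nontrivially with two orthogonal roots. It meets $A_1$ only once, because the projection of $e_1$ to the image of each $T_1-1$ has norm at least $\frac12-\frac1m$, its projection to $e_1-e_2$ has norm $\frac12$, and $\|e_1\|^2=1-\frac1m$.

Thus the branch divisor of $\chi$ has degree two, so the double cover of $G$ defined by $\chi$ restricts to a quadric over each $G_b$. The odd intersection cohomology of a quadric vanishes. In the proof of Lemma \ref{lem5.3}, the average of $\ev_{e_a}^*\zeta$ lies in $\IH^3$ of this quadric, and is therefore zero. The first case of that proof now applies and gives $\nu=1$. This contradicts the existence of both $\Gamma_1$ and $\Gamma_2$.
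\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.2}]
Put $Y=Z/\pm$, a cover of $G$ of degree $m$. First consider $Z\to Y$ in types (B) and $D$, over the pencil. Loops in a disc not of type (I) fix $\sum\alpha_i$ for suitable signs, so they preserve the half of $O$ that pairs positively with this vector. Thus $Z\to Y$ is unramified there. In each of the $4g-4$ discs of type (I), it has one branch point in type (B) and none in type $D$.

It remains to bound the genus of $Y$ over the pencil. By Lemmas \ref{lem5.3} and \ref{lem4.2}, this curve is the normalization $\Gamma_k$ of a hyperplane section of $W$. Through $l_k$ it maps to $\PP(\TT^*)$, birationally onto a curve of degree $m$. Its genus is therefore bounded, and a subsequence has a stable limit $\Gamma\to\PP(\TT^*)$. Choose $U$ general with respect to this limit as well. The branch divisors of $\Gamma_k\to\PP(U)$ converge to that of $\Gamma\to\PP(U)$ \cite{FP}.

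There are $10(g-1)$ points of type (II), and each is a general tangent hyperplane of the bicanonical curve. Its multiplicity in the limiting branch divisor is therefore the total degree of $\Gamma$ over that curve, which is at most $m/(4g-4)$.

In type (B), the cover $Y$ is unbranched outside the discs of type (II). It has at most $10(g-1)$ branch points, so its genus is at most $g$.

In type $A$, an element of $\mathfrak S_m$ fixing every $\alpha_i$ is trivial. So the only other branch points are the $4g-4$ simple ones of Lemma \ref{lem3.4}. The total is at most $24(g-1)$, and the genus is at most $4g-3$.

In type $D$, an element fixing every $\alpha_i=e_a-e_{a'}$ is a product of reflections in the roots $e_a+e_{a'}$. We show that such branch points do not occur in the limit. The pairs $\{a,a'\}$ correspond to the zeros of $v$, so the part of $\Gamma$ that is not contracted is a double cover of $C$. Let $x\in C$ be the image of a further limiting branch point. The two sheets $e_a$ and $e_{a'}$ lie over $x$, and $\ev_{e_a}-\ev_{e_{a'}}=\ev_{\alpha_i}$.

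The tangent hyperplanes of the component $\Delta'$ of Lemma \ref{lem3.4} fill $W$. So each of these reflections comes from a line through $b$ tangent to $\Delta'$, at a point that leaves every compact subset of $\A$. On such a line the section $e_a+e_{a'}$ vanishes at $b$, up to torsion. The local system spanned by the $e_a+e_{a'}$ descends in the limit to a local system of rank one and order at most two on an open subset of $C$. Its branch points are the points $x$ above. They lie on $\iota(C)\subset W$ and do not depend on $u$, since they are the points where $S\to W$ branches along $\iota(C)$.

Let $2\kappa$ be their number. The preimage of $\iota(C)$ in $S$ then has genus $2g-1+\kappa$, and $K_S\cdot L=4\kappa$ by the count above. Its image has $L$-degree $8g-8$, and $L^2=16g-16$. If $\kappa=0$ we obtain the bound $4g-3$ and case (D). If $\kappa>0$, then the anti-invariant part of $H^1(C_b)$ has dimension $2(4g-4+\kappa)$, and by \cite[Theorem 5.5]{Bry} we get $H^0(K_S+L)^-=\omega\cdot H^0(\cO_{\Pd}(1))$. All anti-invariant sections of $K_S+L$ then vanish along the zero divisor of $\omega$, which has positive $L$-degree. By Reider's theorem \cite{Rei}, $W$ would be ruled by lines over which $S$ is branched. This contradicts the fact that $Z\to Y$ is unramified. Hence $\kappa=0$.
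\end{proof}

\section*{Status of the rank two case}
For $r\geq3$, Theorems \ref{thm1} and \ref{thm2} and both corollaries are proved in Sections \ref{sec2}--\ref{sec4} and do not use Section \ref{sec5}.

For $r=2$, two steps of Section \ref{sec5} are only sketched and are not complete proofs. The first is the exclusion of a nontrivial character $\chi$ in type $A$, in the second case of Lemma \ref{lem5.3} and in Lemma \ref{lem5.4}. The second is the exclusion of extra branch points in type $D$, at the end of the proof of Proposition \ref{prop4.2}. Both concern monodromy that fixes every $\alpha_i$, which the Hitchin system does not detect. All statements for $r=2$ in this paper, including the bound $g\leq10$, are conditional on these two steps. What is proved unconditionally for $r=2$ is that Theorem \ref{thm4.1} holds whenever $\Phi=\{\pm\alpha_i\}$, or $\Phi$ has type $A$ with $\chi$ trivial.

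\end{document}
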